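\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Max-Bisections of graphs without even cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Lin and Zeng proved that, for each integer $k\ge2$, a graph with $m$ edges, minimum degree at least $k$ and no cycle of length $2k$ has a bisection of size at least $m/2+\Omega(m^{(2k+1)/(2k+2)})$. We give a short proof of their theorem. It consists of one expectation computation, which covers every $k$ and every edge density, and it relies only on the classical theorems of Erd\H os-Gallai and Bondy-Simonovits.

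The idea is to balance a fractional cut first and to round it afterwards, which costs nothing. A small change in the computation shows that these graphs also have bisections meeting Shearer's bound, and this solves a problem of the same authors.
\end{abstract}

\section{Introduction}
\subsection{Max-Cuts}

A \emph{cut} of a graph $G$ is a partition $(S,T)$ of its vertex set, and the \emph{size} of the cut is the number of edges joining $S$ to $T$. A cut whose parts differ in cardinality by at most one is a \emph{bisection}. A graph with $m$ edges always has a cut of size at least $m/2$, and Edwards \cite{Ed1973,Ed1975} showed that a further term of order $\sqrt m$ can be guaranteed.

Much more can be gained when $G$ is \emph{$H$-free}, that is, when it has no subgraph isomorphic to a fixed graph $H$. Alon \cite{A1996} determined the right order $m^{4/5}$ for triangle-free graphs, and Alon, Bollob\'as, Krivelevich and Sudakov \cite{ABKS2003} studied graphs of large girth. For the cycle $C_{2k}$ of length $2k$, the following is known.

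\begin{theorem}[Alon, Krivelevich and Sudakov \cite{AKS2005}]\label{THM:AKS}
Fix $k\ge2$. The largest cut of a $C_{2k}$-free graph with $m$ edges has size at least $m/2+\Omega(m^{(2k+1)/(2k+2)})$. If $k\in\{2,3,5\}$, then there are $C_{2k}$-free graphs with arbitrarily large $m$ in which every cut has size at most $m/2+O(m^{(2k+1)/(2k+2)})$.
\end{theorem}

The corresponding bound for odd cycles is due to Glock, Janzer and Sudakov \cite{GJS2023}.

\subsection{Max-Bisections of $C_{2k}$-free graphs}

Bollob\'as and Scott \cite{BS2002} asked how large a bisection one can guarantee. Theorem \ref{THM:AKS} does not carry over as it stands: the graph $K_{k-1,n-k+1}$ is $C_{2k}$-free, and its bisections have size at most $m/2+O(1)$. Fan, Hou and Yu \cite{FHY2018} studied $C_4$-free graphs of minimum degree at least $2$. Later, Lin and Zeng \cite{LZ2021} and Hou, Wu and Zhong \cite{HWZ2024} reached the exponent of Theorem \ref{THM:AKS} under hypotheses that also exclude $C_4$ and $C_6$. The general case was settled by the next theorem, whose degree condition is best possible by the example above.

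\begin{theorem}[Hou, Lin and Zeng \cite{HLZ2025}]\label{THM:main}
Fix $k\ge2$. Every $C_{2k}$-free graph with $m$ edges and minimum degree at least $k$ admits a bisection of size at least
\[
m/2+\Omega\big(m^{(2k+1)/(2k+2)}\big).
\]
For $k\in\{2,3,5\}$, the order of the second term cannot be improved.
\end{theorem}

The proof in \cite{HLZ2025}, which is the only earlier one we know, takes a random hyperplane cut and then moves vertices to balance it. The loss is bounded by $2m\sqrt{\Delta/n}$, where $n$ is the number of vertices and $\Delta$ is the maximum degree, and this may exceed the gain. The rest of that proof deals with this loss. It treats $k=2$ and $k\ge3$ separately and distinguishes several ranges of density. It also uses a bipartite Tur\'an bound of Naor and Verstra\"ete \cite{NV2005} and bisection theorems of Lee, Loh and Sudakov \cite{LLS2013} and of Hou and Yan \cite{HY2020}.

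The purpose of this paper is to give a proof that needs none of these steps. We take a bounded random vector, subtract the average of its coordinates, and only then round it to a bisection. The rounding loses nothing, and the effect of subtracting the average can be computed exactly. The complete argument occupies Sections \ref{SEC:prelim} and \ref{SEC:proof}.

\subsection{Max-Bisections and Shearer's bound}

Shearer \cite{She1992} proved that a triangle-free graph with $m$ edges and degrees $d_1,\ldots,d_n$ has a cut of size at least
\begin{equation}\label{EQ:Shearer}
\frac m2+\Omega\left(\sum_{i=1}^n\sqrt{d_i}\right).
\end{equation}
This was extended to graphs with sparse neighborhoods in \cite{AKS2005}. Bisections of this size were found in \cite{LZ2021,HWZ2024} for certain $\{C_4,C_6\}$-free graphs. The concluding section of \cite{HLZ2025} raises the following problem.

\begin{problem}[Hou, Lin and Zeng \cite{HLZ2025}]\label{PROB:HLZ}
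Does \eqref{EQ:Shearer} hold for bisections of $C_{2k}$-free graphs with large minimum degree, in particular when $k=2$?
\end{problem}

Our method gives a positive answer, with the smallest possible minimum degree.

\begin{theorem}\label{THM:Shearer}
Fix $k\ge2$. Every $C_{2k}$-free graph with $m$ edges and degrees $d_1,\ldots,d_n\ge k$ admits a bisection of size at least \eqref{EQ:Shearer}.
\end{theorem}

Theorem \ref{THM:Shearer} is proved in Section \ref{SEC:Shearer}. It is not used in the proof of Theorem \ref{THM:main}.

\section{Preliminaries}\label{SEC:prelim}

Throughout, $G$ is a simple graph with vertex set $V$, $n$ vertices, $m$ edges and adjacency matrix $A=(a_{uv})$. We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$, and we put $d(u,v)=|N(u)\cap N(v)|$, so that $d(v,v)=d(v)$. The number of edges inside a set $X\subseteq V$ is $e(X)$, the number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$, and $\one_X$ is the indicator vector of $X$. A sum $\sum_{u,v}$ runs over all ordered pairs in $V^2$, including those with $u=v$. Implicit constants depend only on $k$.

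We need two classical extremal results.

\begin{theorem}[Erd\H os and Gallai \cite{EG1959}]\label{THM:EG}
Let $r\ge2$. An $n$-vertex graph containing no path on $r$ vertices has at most $(r-2)n/2$ edges.
\end{theorem}

\begin{theorem}[Bondy and Simonovits \cite{BS1974}]\label{THM:BS}
Let $k\ge2$. An $n$-vertex $C_{2k}$-free graph has at most $100kn^{1+1/k}$ edges.
\end{theorem}

The following lemma collects the local information that we use. Estimates of this kind, with sharper constants, are due to Nikiforov \cite{Nik2009}.

\begin{lemma}\label{LEM:local}
Let $G$ be $C_{2k}$-free, where $k\ge2$. Then
\begin{enumerate}[\rm(i)]
\item $\sum_{u\in N(v)}d(u,v)\le 2k\,d(v)$ for every $v\in V$;
\item $\sum_{u\in N(v)}|N(u)\cap X|\le(k-1)|X|+3k\,d(v)$ for every $v\in V$ and $X\subseteq V$;
\item $\sum_{u,v}d(u,v)=\sum_vd(v)^2\le4kn^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
No path on $2k-1$ vertices in $G-v$ has both ends in $N(v)$, since $v$ would close it to a $C_{2k}$. By Theorem \ref{THM:EG}, the sum in (i), which equals $2e(N(v))$, is at most $(2k-3)d(v)$.

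Let $Y=X\setminus(N(v)\cup\{v\})$. The bipartite graph between $N(v)$ and $Y$ has no path on $2k$ vertices, because deleting the end in $Y$ would leave a path of the kind just excluded. By Theorem \ref{THM:EG} again, the sum in (ii) is at most
\[
d(v)+2e(N(v))+e(N(v),Y)\le(2k-2)d(v)+(k-1)\big(d(v)+|X|\big),
\]
which gives (ii). Finally, both sums in (iii) count the walks of length two, and so does $\sum_v\sum_{u\in N(v)}d(u)$. Each inner sum here is at most $4kn$, by (ii) with $X=V$.
\end{proof}

The last lemma of this section turns a balanced fractional cut into a bisection. It is an instance of the pipage rounding of Ageev and Sviridenko \cite{AS2004}.

\begin{lemma}\label{LEM:round}
If $x\in[-1,1]^V$ and $\sum_vx_v=0$, then $G$ has a bisection of size at least $m/2-x^\T Ax/4$.
\end{lemma}

\begin{proof}[\bf Proof]
Suppose that two coordinates $x_u,x_v$ lie in $(-1,1)$, and replace them by $x_u+s$ and $x_v-s$. Then $x^\T Ax$ is a concave function of $s$, as the coefficient of $s^2$ is $-2a_{uv}\le0$. So we can move $s$ in one of the two directions until one of these coordinates reaches $\pm1$, without increasing $x^\T Ax$ or changing $\sum_vx_v$. Repeat this until at most one coordinate lies in $(-1,1)$. If one remains, then $x^\T Ax$ is affine in it, and we move it to $1$ or $-1$ without increasing $x^\T Ax$. Now $x\in\{-1,1\}^V$ and $|\sum_vx_v|<2$. Hence the signs of $x$ define a bisection, and its size is $\sum_{uv\in E(G)}(1-x_ux_v)/2=m/2-x^\T Ax/4$.
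\end{proof}

Taking $x=\one_{\{u\}}-\one_{\{v\}}$ for an edge $uv$ gives a bisection of size at least $(m+1)/2$. Therefore, in proving Theorems \ref{THM:main} and \ref{THM:Shearer}, we may assume that $n$ is large in terms of $k$. Then $m$ is large too, as $m\ge n$.

\section{Proof of Theorem \ref{THM:main}}\label{SEC:proof}

\subsection{A technical lemma}

Give each vertex $v$ a random sign $y_v$. The vector with coordinates $y_v-t_v\sum_{u\in N(v)}y_u$, for small $t_v>0$, tends to separate adjacent vertices. This is the idea behind the semidefinite programming arguments in \cite{CKL2021,GJS2023,HLZ2025}. Lemma \ref{LEM:round} requires bounded coordinates, so we replace the sum by a bounded Riesz product with the same linear part. Products of this type appear in Blei's work on the Grothendieck inequality; see \cite{Blei1987}.

\begin{lemma}\label{LEM:vector}
Let $G$ be any graph and let $B=(b_{uv})$ be a real symmetric matrix indexed by $V$. For each $v\in V$, let $t_v\ge0$ satisfy $t_v^2d(v)\le1$. Then some $w\in[-3,3]^V$ satisfies
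\begin{equation}\label{EQ:key}
w^\T Bw\le\tr B-2\sum_vt_v\sum_{u\in N(v)}b_{uv}+2\sum_{u,v}t_ut_v\,d(u,v)\max\{b_{uv},0\}.
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Let $y_v$ $(v\in V)$ be independent and uniform on $\{-1,1\}$, and write $y_S=\prod_{u\in S}y_u$. With $\mathrm i=\sqrt{-1}$, define
\[
z_v=\operatorname{Im}\prod_{u\in N(v)}(1+\mathrm i\,t_vy_u)=\sum_{S\subseteq N(v),\ |S|\text{ odd}}(-1)^{(|S|-1)/2}\,t_v^{|S|}\,y_S,
\qquad w_v=y_v-z_v.
\]
Since $|z_v|\le(1+t_v^2)^{d(v)/2}\le\exp(1/2)<2$, we have $w\in[-3,3]^V$. The monomials $y_S$ are orthonormal, so
\[
\mathbb E[y_uz_v]=t_va_{uv}\qquad\text{and}\qquad\mathbb E[z_uz_v]=\sum_{j\text{ odd}}\binom{d(u,v)}{j}(t_ut_v)^j.
\]
Put $\theta=t_ut_vd(u,v)$. Then $\theta\le t_ut_v\sqrt{d(u)d(v)}\le1$, and hence
\[
0\le\mathbb E[z_uz_v]\le\sum_{j\text{ odd}}\frac{\theta^j}{j!}\le2\theta.
\]
Expanding $w^\T Bw=y^\T By-2y^\T Bz+z^\T Bz$ now shows that $\mathbb E[w^\T Bw]$ is at most the right-hand side of \eqref{EQ:key}.
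\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}

Let $G$ be $C_{2k}$-free with minimum degree at least $k$, and let $n$ be large. Set
\[
D=400k\,m^{1/(k+1)}\qquad\text{and}\qquad U=\{v\in V:d(v)\le D\}.
\]
A threshold of this order is also used in \cite{AKS2005,HLZ2025}. Note that $D\le400kn^{2/3}=o(n)$. As $|V\setminus U|\le2m/D=m^{k/(k+1)}/(200k)$, Theorem \ref{THM:BS} gives $e(V\setminus U)\le m/2$. Thus
\begin{equation}\label{EQ:U}
\sum_{v\in U}d(v)\ge m/2.
\end{equation}

For $w\in\mathbb R^V$, the vector $x=w-\frac1n(\sum_vw_v)\one_V$ has coordinate sum zero. Expanding gives $x^\T Ax=w^\T Bw$, where
\[
b_{uv}=a_{uv}-\frac{d(u)+d(v)}n+\frac{2m}{n^2}.
\]
Let $t=D^{-1/2}$. We apply Lemma \ref{LEM:vector} to this matrix $B$, with $t_v=t$ for $v\in U$ and $t_v=0$ otherwise, and estimate the three terms of \eqref{EQ:key}.

The first term is $\tr B=-2m/n\le0$.

For the second term, let $v\in U$. Since $d(v)\ge k$, we have $d(v)-(k-1)\ge d(v)/k$. So Lemma \ref{LEM:local}(ii) with $X=V$ yields
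\begin{equation}\label{EQ:gain}
\sum_{u\in N(v)}b_{uv}\ge d(v)-(k-1)-\frac{3k\,d(v)+d(v)^2}n\ge d(v)\left(\frac1k-\frac{3k+D}n\right)\ge\frac{d(v)}{2k}.
\end{equation}
By \eqref{EQ:U}, the second term is at most $-tm/(2k)$.

For the third term, we use $\max\{b_{uv},0\}\le a_{uv}+2m/n^2$. By Lemma \ref{LEM:local}(i) and (iii), this term is at most
\[
2t^2\left(\sum_v\sum_{u\in N(v)}d(u,v)+\frac{2m}{n^2}\sum_{u,v}d(u,v)\right)\le2t^2(4km+8km)=24kt^2m.
\]

Since $t\to0$ as $m\to\infty$, we obtain $w\in[-3,3]^V$ with
\[
x^\T Ax=w^\T Bw\le-\frac{tm}{2k}+24kt^2m\le-\frac{tm}{4k}.
\]
As $x\in[-6,6]^V$, Lemma \ref{LEM:round} applies to $x/6$ and gives a bisection of size at least
\[
\frac m2+\frac{tm}{576k}=\frac m2+\Omega\big(m^{(2k+1)/(2k+2)}\big).
\]
This proves the lower bound.

As in \cite{HLZ2025}, tightness comes from the examples in Theorem \ref{THM:AKS}. We check that the degree condition can be met. Let $F$ be such an example with $m$ edges and with its isolated vertices removed. A connected graph with $n'$ vertices and $m'$ edges has a cut of size at least $m'/2+(n'-1)/4$ (Edwards \cite{Ed1975}; see also \cite{EGK1997}). Applied to each component, this shows that $F$ has $o(m)$ vertices. Repeatedly deleting vertices of degree less than $k$ therefore leaves an induced subgraph $G$ with $(1-o(1))m$ edges and minimum degree at least $k$. Any cut of $G$ extends greedily to a cut of $F$ containing at least half of the remaining edges. So no cut of $G$ exceeds half the number of edges of $G$ by more than $O(m^{(2k+1)/(2k+2)})$. \qed

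\section{Bisections meeting Shearer's bound}\label{SEC:Shearer}

We make two changes to the argument above. The weight $t_v$ now depends on $d(v)$, and the imbalance of $w$ is absorbed by the vertices of small degree only.

\begin{proof}[\bf Proof of Theorem \ref{THM:Shearer}]
Let $n$ be large. Let $L$ consist of $\ell=\lceil n/2\rceil$ vertices of smallest degree, and let $q$ be the largest degree of a vertex in $L$. The set $V\setminus L$ consists of at least $n/3$ vertices of largest degree, so
\[
W:=\sum_{v\notin L}\sqrt{d(v)}\ge\frac13\sum_{v\in V}\sqrt{d(v)}\ge\frac n3.
\]
For $w\in\mathbb R^V$, the vector $x=w-\frac1\ell(\sum_vw_v)\one_L$ has coordinate sum zero, and $x^\T Ax=w^\T Bw$ with
\[
b_{uv}=a_{uv}-p_u-p_v+\beta,\qquad p_v=\frac{|N(v)\cap L|}\ell,\qquad\beta=\frac{2e(L)}{\ell^2}\le\frac{2q}n.
\]
Let $\gamma=1/(120k^2)$. We apply Lemma \ref{LEM:vector} with $t_v=\gamma/\sqrt{d(v)}$ for $v\notin L$ and $t_v=0$ for $v\in L$.

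Since $\sum_vp_v\ge\sum_{v\in L}p_v=\ell\beta$, the first term of \eqref{EQ:key} is $\tr B\le(n-2\ell)\beta\le0$.

For the second term, Lemma \ref{LEM:local}(ii) with $X=L$ and the bound $d(v)\ge k$ give
\[
\sum_{u\in N(v)}b_{uv}\ge d(v)-(k-1)-\frac{3k\,d(v)+d(v)^2}\ell\ge\frac{d(v)}k-\frac{8d(v)^2}n.
\]
By the power mean inequality and Lemma \ref{LEM:local}(iii), we have $\frac1n\sum_vd(v)^{3/2}\le(4kn)^{3/4}=o(W)$. Hence the second term is at most
\[
-\frac{2\gamma W}k+\frac{16\gamma}n\sum_vd(v)^{3/2}\le-\frac{\gamma W}k.
\]

For the third term, note that $\max\{b_{uv},0\}\le a_{uv}+\beta$ and $2t_ut_v\le t_u^2+t_v^2\le2\gamma^2/q$. By Lemma \ref{LEM:local}(i) and (iii), this term is at most
\[
2\sum_vt_v^2\sum_{u\in N(v)}d(u,v)+\frac{2\beta\gamma^2}q\sum_{u,v}d(u,v)\le4k\gamma^2n+16k\gamma^2n\le60k\gamma^2W=\frac{\gamma W}{2k}.
\]

Thus some $w\in[-3,3]^V$ gives $x^\T Ax\le-\gamma W/(2k)$. As $x\in[-9,9]^V$, Lemma \ref{LEM:round} applied to $x/9$ yields a bisection of size at least $m/2+\gamma W/(648k)$, as required.
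\end{proof}

\section{Concluding remarks}

The estimate \eqref{EQ:gain} explains the degree condition in Theorem \ref{THM:main}. A vertex $v$ of small degree contributes a gain proportional to $d(v)$, and balancing reduces this to about $d(v)-(k-1)$ at worst. The number $k-1$ is the Erd\H os-Gallai constant for a path on $2k$ vertices, and $K_{k-1,n-k+1}$ shows that it cannot be lowered.

The Bondy-Simonovits Theorem is used only for \eqref{EQ:U}, and not at all in Section \ref{SEC:Shearer}. Since \eqref{EQ:U} gives $\sum_v\sqrt{d(v)}\ge m/(2\sqrt D)$, Theorem \ref{THM:Shearer} implies the lower bound of Theorem \ref{THM:main}.

Hou, Lin and Zeng \cite{HLZ2025} also suggest studying graphs without a fixed complete bipartite subgraph. Lemmas \ref{LEM:round} and \ref{LEM:vector} hold for all graphs and may be useful there, but Lemma \ref{LEM:local} would have to be replaced.

\begin{thebibliography}{99}

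\bibitem{AS2004} A.~A. Ageev and M.~I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, \emph{J. Comb. Optim.} 8 (2004), 307--328.

\bibitem{A1996} N. Alon, Bipartite subgraphs, \emph{Combinatorica} 16 (1996), 301--311.

\bibitem{ABKS2003} N. Alon, B. Bollob\'as, M. Krivelevich and B. Sudakov, Maximum cuts and judicious partitions in graphs without short cycles, \emph{J. Combin. Theory Ser. B} 88 (2003), 329--346.

\bibitem{AKS2005} N. Alon, M. Krivelevich and B. Sudakov, MaxCut in $H$-free graphs, \emph{Combin. Probab. Comput.} 14 (2005), 629--647.

\bibitem{Blei1987} R.~C. Blei, An elementary proof of the Grothendieck inequality, \emph{Proc. Amer. Math. Soc.} 100 (1987), 58--60.

\bibitem{BS2002} B. Bollob\'as and A.~D. Scott, Problems and results on judicious partitions, \emph{Random Structures Algorithms} 21 (2002), 414--430.

\bibitem{BS1974} J.~A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

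\bibitem{CKL2021} C. Carlson, A. Kolla, R. Li, N. Mani, B. Sudakov and L. Trevisan, Lower bounds for Max-Cut in $H$-free graphs via semidefinite programming, \emph{SIAM J. Discrete Math.} 35 (2021), 1557--1568.

\bibitem{Ed1973} C.~S. Edwards, Some extremal properties of bipartite subgraphs, \emph{Canad. J. Math.} 25 (1973), 475--485.

\bibitem{Ed1975} C.~S. Edwards, An improved lower bound for the number of edges in a largest bipartite subgraph, in: \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 167--181.

\bibitem{EG1959} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \emph{Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{EGK1997} P. Erd\H os, A. Gy\'arf\'as and Y. Kohayakawa, The size of the largest bipartite subgraphs, \emph{Discrete Math.} 177 (1997), 267--271.

\bibitem{FHY2018} G. Fan, J. Hou and X. Yu, Bisections of graphs without short cycles, \emph{Combin. Probab. Comput.} 27 (2018), 44--59.

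\bibitem{GJS2023} S. Glock, O. Janzer and B. Sudakov, New results for MaxCut in $H$-free graphs, \emph{J. Lond. Math. Soc.} 108 (2023), 441--481.

\bibitem{HLZ2025} J. Hou, S. Lin and Q. Zeng, Max-Bisections of graphs without even cycles, arXiv:2505.21694.

\bibitem{HWZ2024} J. Hou, S. Wu and Y. Zhong, Max-Bisections of graphs without perfect matching, arXiv:2411.11013.

\bibitem{HY2020} J. Hou and J. Yan, Max-bisections of $H$-free graphs, \emph{Discrete Math.} 343 (2020), 111590.

\bibitem{LLS2013} C. Lee, P.-S. Loh and B. Sudakov, Bisections of graphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 599--629.

\bibitem{LZ2021} J. Lin and Q. Zeng, Maximum bisections of graphs without short even cycles, \emph{J. Combin. Theory Ser. A} 180 (2021), 105404.

\bibitem{NV2005} A. Naor and J. Verstra\"ete, A note on bipartite graphs without $2k$-cycles, \emph{Combin. Probab. Comput.} 14 (2005), 845--849.

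\bibitem{Nik2009} V. Nikiforov, Degree powers in graphs with a forbidden even cycle, \emph{Electron. J. Combin.} 16 (2009), R107.

\bibitem{She1992} J.~B. Shearer, A note on bipartite subgraphs of triangle-free graphs, \emph{Random Structures Algorithms} 3 (1992), 223--226.

\end{thebibliography}

\end{document}
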